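\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defin}[remark]{Definition}
\newtheorem{ex}[remark]{Example}
\theoremstyle{plain}
\newtheorem{teo}[remark]{Theorem}
\newtheorem{prop}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{cor}[remark]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\sk}{{\rm skew}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Calibrated $G_2$-manifolds with non-positive Ricci curvature]
{Compact calibrated $G_2$-manifolds with non-positive Ricci curvature}
\author{Claude}
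\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal covers of all compact 7-manifolds with a calibrated
$G_2$-structure of non-positive Ricci curvature. If the structure is not
torsion-free, the cover is either a solvable Lie group $\R\ltimes\C^3$ or the
semi-flat $G_2$-manifold associated with a spacelike submanifold of $\R^{3,3}$
with parallel mean curvature. In both cases the manifold is aspherical. In
particular, on a compact simply connected manifold, a calibrated $G_2$-structure
with $\Ric\le0$ has holonomy $G_2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a 7-manifold. A $G_2$-structure on $M$ is a 3-form $\f$ such that every
point has an {\em adapted} coframe $\{e^1,\ldots,e^7\}$, that is, one in which
\begin{equation}\label{phi}
\f=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Declaring such coframes to be orthonormal and positive defines a Riemannian metric
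$g$, a volume form $dV$ and a Hodge operator $*$.

The structure is {\em calibrated}, or closed, if $d\f=0$. If also $d{*\f}=0$, it is
{\em torsion-free}: then $g$ is Ricci-flat, with holonomy contained in $G_2$. One
would like to know which conditions on the metric force a calibrated structure to
be torsion-free. Its scalar curvature is never positive, so the relevant sign for
the Ricci tensor is $\Ric\le0$.

Bryant \cite{Bryant} and Cleyton and Ivanov \cite{CI} proved that a compact
calibrated Einstein $G_2$-manifold is torsion-free. This is the $G_2$-analogue of
the Goldberg conjecture. Fino and Raffero \cite{FR} studied the Einstein condition
for locally conformal calibrated structures, and Fern\'andez, Fino and Raffero
\cite{FFR} related those structures to mapping tori of $\SU(3)$-manifolds.

Bryant also introduced the {\em extremally Ricci-pinched} (ERP) structures, which
realize equality in an integral inequality for the Ricci tensor. They have
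$\Ric\le0$ without being torsion-free; see \cite{KL} for a compact example. Ball
\cite{Ball} constructed several families of local ERP structures, one of them from
maximal submanifolds of a quadric in $\R^{3,3}$.

Payne \cite{Payne} showed that no compact calibrated $G_2$-manifold has $\Ric<0$,
and observed that all the compact examples with $\Ric\le0$ known to him were
Ricci-flat or ERP. Kennon \cite{Kennon} proved that the two-sided bound
$\frac13{\rm Scal}\cdot g\le\Ric\le0$ implies the ERP condition.

This leads to the problem of describing compact calibrated $G_2$-manifolds under
the sole assumption $\Ric\le0$. We solve it here, up to the choice of a cocompact
group of automorphisms.

In Section \ref{models}, we describe two families of structures with $\Ric\le0$,
together with compact quotients that are not ERP.

The torsion form $\tau$ has rank $0$, $4$ or $6$ at each point. In Section
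\ref{six}, we show that if the rank is $6$ somewhere, then the structure belongs to
the first family.

Section \ref{four} treats the remaining case and contains the main new argument.
Away from its zeros, $\tau$ defines a complex vector bundle of rank two. We prove
that the pairing of its first Chern form with $\tau$ is a divergence minus a
non-negative quantity. The zero set is too small to contribute and $*\tau$ is
exact, so this quantity vanishes. The identity is a foliated relative of Blair's
formula for the total Hermitian scalar curvature of an almost K\"ahler manifold
\cite{Blair}.

The last section contains the classification, Theorem \ref{main}. It implies that
{\em a compact calibrated $G_2$-manifold with $\Ric\le0$ is torsion-free unless its
universal cover is diffeomorphic to $\R^7$}.

\section{Preliminaries}
Manifolds are connected and have no boundary. The monomials $e^{i_1\ldots i_k}$ have
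norm one, endomorphisms carry the Hilbert--Schmidt norm, and $\Delta=\dv\nabla$ on
functions. In an adapted coframe we put $\sigma_1=e^{12}$, $\sigma_2=e^{34}$,
$\sigma_3=e^{56}$, $\omega=\sum\sigma_i$ and
$\psi_++i\psi_-=(e^1+ie^2)\W(e^3+ie^4)\W(e^5+ie^6)$. Then
$$
\f=\omega\W e^7+\psi_+,\qquad *\f=\tfrac12\omega^2+\psi_-\W e^7.
$$
We also use the splitting into $P=\langle e_5,e_6,e_7\rangle$ and
$Q=\langle e_1,\ldots,e_4\rangle$, for which
\begin{equation}\label{split}
\f=e^{567}+\sum_{i=5}^7e^i\W\omega_i,\qquad
*\f=e^{1234}+e^{67}\W\omega_5+e^{75}\W\omega_6+e^{56}\W\omega_7.
\end{equation}
Here $\omega_5=e^{13}-e^{24}$, $\omega_6=-e^{14}-e^{23}$ and
$\omega_7=e^{12}+e^{34}$ span the self-dual forms on $Q$.

The following facts can be found in \cite{Bryant}. A 2-form $\beta$ satisfies
$\beta\W*\f=0$ if and only if $\beta\W\f=-{*\beta}$; such forms make up
$\Lambda^2_{14}$. If $\f$ is calibrated, its {\em torsion form} $\tau=d^*\f$ lies in
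$\Lambda^2_{14}$, and
\begin{equation}\label{tors}
d{*\f}=\tau\W\f=-{*\tau},\qquad d^*\tau=0.
\end{equation}
Moreover, $\nabla_v\f=0$ whenever $i_v\tau=0$. Set $A=-\Ric$. For a symmetric
endomorphism $k$, let $k\cdot\f=\sum_l(ke_l)^\flat\W i_{e_l}\f$. The map
$k\mapsto k\cdot\f$ is injective, and Bryant's formula for the Ricci tensor reads
\begin{equation}\label{ricci}
d\tau=\tfrac12{*(\tau\W\tau)}+A\cdot\f,\qquad \tr A=\tfrac12|\tau|^2.
\end{equation}
At each point there is an adapted coframe in which
\begin{equation}\label{normal}
\tau=t_1\sigma_1+t_2\sigma_2+t_3\sigma_3,\qquad t_1+t_2+t_3=0.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ we then have $t_jt_k=t_i^2-\frac12|\tau|^2$.

The next lemma is the argument by which Payne \cite{Payne} excludes $\Ric<0$; see
also \cite{Kennon}.

\begin{lemma}\label{payne}
Let $(M,\f)$ be a compact calibrated $G_2$-manifold with $A\ge0$. Then
$d(\tau^3)=0$ and $A$ vanishes on $(\ker\tau)^\perp$. Where $\tau$ has rank $6$,
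\begin{equation}\label{d6}
A=\tfrac12|\tau|^2\,e^7\otimes e^7,\qquad d\tau=e^7\W\sum t_i^2\sigma_i.
\end{equation}
Where $\tau=t(e^{12}-e^{34})$,
\begin{equation}\label{d4}
d\tau=\sum_{i,j=5}^7A_{ij}\,e^i\W\omega_j.
\end{equation}
\end{lemma}
\begin{proof}
Let $a_i$ be the trace of $A$ on $\langle e_{2i-1},e_{2i}\rangle$. We have
$*(\tau\W\tau)=2\sum_i t_jt_k\,\sigma_i\W e^7$, and the coefficient of
$\sigma_i\W e^7$ in $A\cdot\f$ is $A_{77}+a_i$. Since
$\sum t_jt_k=-\frac12|\tau|^2$ and $\sum(t_jt_k)^2=\frac14|\tau|^4$, equation
\eqref{ricci} gives
$$
\tfrac13{*d}(\tau^3)=\langle d\tau,*(\tau\W\tau)\rangle
=\tfrac12|\tau|^4-|\tau|^2\tr A+2\sum t_i^2a_i=2\sum t_i^2a_i\ge0.
$$
By Stokes' theorem this function vanishes. As $A\ge0$, the first two assertions
follow. Substituting in \eqref{ricci} gives \eqref{d6} and \eqref{d4}.
\end{proof}

\section{Mapping tori and torus bundles}\label{models}
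Given $\mathbf t=(t_1,t_2,t_3)$ with $\sum t_j=0$, let $S_{\mathbf t}$ be the manifold
$\C^3\times\R$, with coordinates $(z,r)$, endowed with
$$
\f_{\mathbf t}=\sum_j e^{t_jr}\,\tfrac i2\,dz_j\W d\bar z_j\W dr
+{\rm Re}(dz_1\W dz_2\W dz_3).
$$
This is a left-invariant calibrated structure on an almost abelian group
$\R\ltimes\C^3$, of the kind studied in \cite{Freibert}.

\begin{prop}\label{model6}
The structure $\f_{\mathbf t}$ has $\Ric=-\frac12\left(\sum t_j^2\right)dr^2$.
\end{prop}
\begin{proof}
Use the coframe $e^{2j-1}+ie^{2j}=e^{t_jr/2}dz_j$, $e^7=dr$. Then
$d{*\f}=-\sum t_i\,\sigma_j\W\sigma_k\W e^7$, so $\tau=\sum t_i\sigma_i$ and
$d\tau=e^7\W\sum t_i^2\sigma_i$. Now apply \eqref{ricci}.
\end{proof}

\begin{ex}\label{ex6}
Let $L\in{\rm SL}(3,\Z)$ have characteristic polynomial $x^3-6x^2+5x-1$. Its
eigenvalues are distinct, positive and different from $1$; write them as
$e^{-t_j/2}$. In coordinates $z_j$ given by a real basis of eigenvectors, the map
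$(z,r)\mapsto(Lz,r+1)$ preserves $\f_{\mathbf t}$. So the mapping torus of $L$ on
$\C^3/\Z[i]^3$ has a calibrated structure with $\Ric\le0$ and $\tau^3\ne0$. In
contrast with the construction of \cite{FFR}, the monodromy does not preserve the
K\"ahler form of the fiber.
\end{ex}

The second family consists of semi-flat structures in the sense of Baraglia
\cite{Baraglia}. Let $\mu=dy^{1234}$ on $\R^4$, and identify $\Lambda^2(\R^4)^*$ with
$\R^{3,3}$ by $\beta\W\beta'=2(\beta,\beta')\mu$. Let $h:Y\to\R^{3,3}$ be a spacelike
immersion of a 3-manifold, with induced metric $g_Y$, and let $e_5,e_6,e_7$ be a local
orthonormal frame of $Y$. For exactly one orientation of this frame, the forms
$\omega_i=dh(e_i)$ have the expressions following \eqref{split} in a coframe of $\R^4$
with $e^{1234}=\mu$. Hence
$$
\f_h=dV_Y+dh=e^{567}+\sum e^i\W\omega_i
$$
is a calibrated $G_2$-structure on $Y\times\R^4$. Let $H=\Delta_Yh$ be the mean
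curvature vector.

\begin{defin}\label{adm}
The immersion $h$ is {\em admissible} if $g_Y$ is complete, $H\neq0$, and
$dH=dh\circ A_h$ for a field of symmetric endomorphisms $A_h\ge0$. Thus $H$ is parallel
in the normal bundle and its shape operator is semidefinite.
\end{defin}

\begin{prop}\label{model4}
The torsion form of $\f_h$ is $H$. If $h$ is admissible, then $Y$ is diffeomorphic to
$\R^3$, and $-\Ric$ is the extension of $A_h$ by zero on $\R^4$.
\end{prop}
\begin{proof}
By \eqref{split}, $d{*\f_h}=dV_Y\W H$. Being normal, $H$ is anti-self-dual, so
$dV_Y\W H=H\W\f_h$ and $\tau=H$.

Let $h$ be admissible. Differentiating $(H,dh)=0$ gives
$\tr A_h=-(H,H)=\frac12|\tau|^2$. Therefore
$A_h\cdot\f_h=d\tau+\frac12|\tau|^2e^{567}=d\tau-\frac12{*(\tau\W\tau)}$, and
$A=A_h$ by \eqref{ricci}. Finally, the orthogonal projection of $h$ to a positive
definite 3-plane does not shorten tangent vectors. Since $Y$ is complete, it is a
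covering of $\R^3$.
\end{proof}

\begin{ex}
Let $(\beta_1,\beta_2,\beta_3)=(dy^{12},dy^{13},dy^{14})$ and
$(\beta'_1,\beta'_2,\beta'_3)=(dy^{34},dy^{42},dy^{23})$. For $r_1,r_2,r_3>0$, the map
$$
h(x)=\sum r_i\left(e^{x_i}\beta_i-e^{-x_i}\beta_i'\right),\qquad x\in\R^3,
$$
is admissible, with $A_h={\rm diag}(r_i^{-2})$. The positive diagonal subgroup of
${\rm SL}(4,\R)$ acts simply transitively on its image. By Dirichlet's theorem, the
totally positive units of a totally real quartic field form a lattice in this
subgroup, and they preserve the lattice of integers in $\R^4$. So $\f_h$ descends to
a $T^4$-bundle over $T^3$. These lattices were used by Kath and Lauret \cite{KL}. The
structure is ERP only when $r_1=r_2=r_3$.
\end{ex}

\section{Torsion forms of rank six}\label{six}
In this section and the next, $(M,\f)$ is a compact calibrated $G_2$-manifold with
$A\ge0$. Here we write $s=|\tau|^2$.

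\begin{lemma}\label{dich}
Either $\tau^3\equiv0$, or $\tau^3$ has no zeros. In the second case, $\ker\tau$ is
spanned by a unit vector field $\nu$ such that $\sqrt s\,\nu^\flat$ is harmonic.
\end{lemma}
\begin{proof}
The 1-form $\vartheta=\frac16{*(\tau^3)}=t_1t_2t_3\,e^7$ is coclosed by Lemma
\ref{payne}. From \eqref{d6} and \eqref{d4} we get, at every point,
$$
d(\tau\W\tau)=-2\,\vartheta\W*\f.
$$
Differentiate this and use $\vartheta\W d{*\f}=-\vartheta\W*\tau=0$. We find
$d\vartheta\W*\f=0$. Therefore
$\int_M|d\vartheta|^2dV=-\int_Md\vartheta\W d\vartheta\W\f=0$, and $\vartheta$ is
closed.

Let $U$ be a component of $\{\vartheta\ne0\}$, and write $\vartheta=m\,\nu^\flat$ on
$U$, with $m=|\vartheta|$. Denote by $\nabla^\perp$ the component of the gradient
orthogonal to $\nu$. Since $\vartheta$ is closed and coclosed,
$$
\nabla_\nu\nu=\nabla^\perp\log m,\qquad \dv\nu=-\nu(\log m).
$$
On the other hand, the Bianchi identity $\dv A=\frac12d\tr A$ for
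$A=\frac s2\nu^\flat\otimes\nu^\flat$ says that
$$
\nabla_\nu\nu=\tfrac12\nabla^\perp\log s,\qquad \dv\nu=-\tfrac12\nu(\log s).
$$
So $m^2=cs$ on $U$, for a constant $c>0$. As $27m^2\le s^3$, we get $s^2\ge27c$. Thus
$m$ is bounded away from zero on $U$, which forces $U=M$. Finally,
$\sqrt s\,\nu^\flat=\vartheta/\sqrt c$.
\end{proof}

\begin{prop}\label{case6}
If $\tau^3\not\equiv0$, the universal cover of $(M,\f)$ is isomorphic to some
$S_{\mathbf t}$ with $t_1t_2t_3\ne0$.
\end{prop}
\begin{proof}
Choose $e_7=\nu$ in \eqref{normal}. The bundle $\nu^\perp$ has the $\SU(3)$-structure
$(\omega,\psi_+)$, with $\omega=i_\nu\f$ and complex structure $J$. Write
$\tau=\omega(T\cdot,\cdot)$, so that $T$ is Hermitian with eigenvalues $t_i$. By
\eqref{d6},
\begin{equation}\label{lie6}
\mathcal L_\nu\tau=i_\nu d\tau=\omega(T^2\cdot,\cdot).
\end{equation}
Since $\nabla_\nu\f=0$, the form $\nabla_\nu\omega=i_{\nabla_\nu\nu}\f$ is orthogonal
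to $\tau$. Hence $\langle\nabla_\nu\tau,\omega\rangle=0$. Taking the inner product of
\eqref{lie6} with $\omega$, we obtain $\sum t_i\delta_i=s$, where $\delta_i$ is the
trace of $\nabla\nu$ on $\langle e_{2i-1},e_{2i}\rangle$. By the Cauchy--Schwarz
inequality,
$$
|\nabla\nu|^2\ge\tfrac12\sum\delta_i^2\ge\tfrac12s,
$$
with equality throughout only if $\nabla\nu=\frac12T$. Bochner's formula for the
harmonic form $\sqrt s\,\nu^\flat$ is
$$
\int_M\left(|d\sqrt s|^2+s|\nabla\nu|^2\right)dV=\int_M\tfrac12s^2\,dV.
$$
So $s$ is constant and $\nabla\nu=\frac12T$. By the previous proof $t_1t_2t_3$ is
constant too. Thus the $t_i$ are nonzero constants, and $d\nu^\flat=0$.

On $\nu^\perp$ we now have $\mathcal L_\nu g=g(T\cdot,\cdot)$. Together with
\eqref{lie6}, this shows that the flow $\Phi_r$ of $\nu$ preserves $JT$, hence $T^2$.
No sum $t_i+t_j$ vanishes, so $T$ is a polynomial in $T^2$. Therefore $T$ and $J$ are
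invariant.

Let $E_\lambda$ be the eigenbundles of $T$, and let $\omega_\lambda$ be the
corresponding components of $\omega$. The flow multiplies lengths in $E_\lambda$ by
$e^{\lambda r/2}$. The forms $\mathcal L_\nu^k\tau=\sum\lambda^{k+1}\omega_\lambda$,
$k\ge0$, are closed on the leaves of $\nu^\perp$, by \eqref{d6}. So every
$\omega_\lambda$ is closed on the leaves. It follows that each leaf is locally a
product of manifolds tangent to the $E_\lambda$. It also follows that
$\mathcal L_\nu\f=d\omega$ vanishes on the leaves, so $\Psi=\psi_++i\psi_-$ is
invariant.

Since $M$ is compact and $\lambda\ne0$, an invariant section of
$\Lambda^kE_\lambda^*\otimes{\rm End}(E_{\lambda'})$ with $k\ge1$ must vanish: its norm
is multiplied by $e^{-k\lambda r/2}$ along the flow. We first apply this to the tensor
$v\mapsto g^{-1}(\mathcal L_vg)|_{E_{\lambda'}}$, for $v\in E_\lambda$ and
$\lambda\ne\lambda'$. It shows that the leaves are locally Riemannian products. Then
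$\Phi_r$ preserves their Levi-Civita connection $D$. We next apply it to the curvature
of $D$, to $DJ$, and finally to the 1-form $\xi$ with $D\Psi=i\xi\otimes\Psi$. So the
leaves are flat, and $J$, $\Psi$, $T$ are parallel on them.

On the universal cover $\widetilde M$ we have $\nu^\flat=dr$, and the flow identifies
$\widetilde M$ with $r^{-1}(0)\times\R$. The leaf $r^{-1}(0)$ is complete and simply
connected. It is therefore $\C^3$ with its standard $\SU(3)$-structure, in coordinates
where $T$ is diagonal. In these coordinates $\f=\f_{\mathbf t}$.
\end{proof}

\section{Torsion forms of rank four}\label{four}
Assume now that $\tau^3\equiv0$ and $\tau\not\equiv0$. Let $t=|\tau|/\sqrt2$,
$Z=\{t=0\}$ and $U=M\setminus Z$. Near each point of $U$ there are smooth adapted
coframes with
$$
\tau=t\eta,\qquad \eta=e^{12}-e^{34}.
$$
The bundles $P=\ker\tau$ and $Q=P^\perp$ are defined on all of $U$. The indices $i,j$
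run over $5,6,7$. Since $\eta$ is anti-self-dual, \eqref{d4} gives
\begin{equation}\label{wedge}
\tau\W d\tau=0,\qquad\tau\W*d\tau=0.
\end{equation}
In particular $t^2e^{1234}$ is closed, and $P$ is integrable.

The smooth tensor $\Pi(v,w)=t^2g(v,w)-\langle i_v\tau,i_w\tau\rangle$ equals $t^2g|_P$
on $U$. It is the stress-energy tensor of $\tau$, whose divergence vanishes when
$d^*\tau=0$ and $\tau\W*d\tau=0$. With Lemma \ref{payne} and the Bianchi identity, we
have
\begin{equation}\label{stress}
0\le A\le\Pi,\qquad\tr A=t^2,\qquad\dv\Pi=0,\qquad\dv A=\tfrac12d(t^2).
\end{equation}

\begin{lemma}\label{zeros}
The set $Z$ has zero 4-dimensional Hausdorff measure.
\end{lemma}
\begin{proof}
We have $d^*\tau=0$ and $|d\tau|\le c|\tau|$. By the unique continuation theorem for
forms \cite{AKS}, $\tau$ vanishes to a finite order $k\ge1$ at any $x_0\in Z$. In
normal coordinates at $x_0$, let $\tau_0$ be the Taylor term of degree $k$ of $\tau$.
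Let $t_0^2$, $\Pi_0$, $A_0$ be the terms of degree $2k$ of $t^2$, $\Pi$, $A$; there are
no terms of lower degree. They satisfy \eqref{stress} on Euclidean $\R^7$. Moreover
$d\tau_0=0$, because $d\tau=O(|x|^{2k})$. Where $\tau_0\ne0$, it has rank 4 and
$\Pi_0=t_0^2\,g|_{\ker\tau_0}$.

We claim that $\tau_0$ is not invariant under translation by a 4-dimensional subspace
$V$. Suppose it is. Then so is $\Pi_0$, and so is the polynomial $A_0$, which is
bounded by $\Pi_0$. For $v,w\in V$, the function $\tau_0(v,w)$ is constant since
$d\tau_0=0$, so it is zero. Thus $V$ is isotropic, and
$\dim(V\cap\ker\tau_0)\ge2$. Writing $\tr'$ for the trace on $V^\perp\cong\R^3$, we
deduce that $\tr'\Pi_0\le t_0^2$.

If $S$ is a divergence-free symmetric tensor on $\R^3$, homogeneous of degree $2k$,
the divergence theorem for $S(x,\cdot)$ gives
$\int_{S^2}\tr' S=(3+2k)\int_{S^2}S(x,x)$. Apply this to the restrictions of
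$\frac12t_0^2g-A_0$ and $\Pi_0$ to $V^\perp$. With all integrals taken over $S^2$,
\begin{align*}
k\int t_0^2+\int\tr'A_0&=(3+2k)\int A_0(x,x)\\
&\le(3+2k)\int\Pi_0(x,x)=\int\tr'\Pi_0\le\int t_0^2.
\end{align*}
Hence $\tr'A_0=0$. Then $A_0(x,x)=0$ on $V^\perp$, and the first equality gives
$\tau_0=0$. This contradiction proves the claim.

By the claim, four of the derivatives of order $k-1$ of the components of $\tau$ have
independent differentials at $x_0$. So the zeros of order $k$ near $x_0$ lie in a
3-dimensional submanifold. Countably many such submanifolds cover $Z$.
\end{proof}

We now introduce the first derivatives of the splitting $P\oplus Q$ on $U$. Let $D$ be
the connection on $Q$ obtained by projecting $\nabla$. Define
$$
B_{ij}=(\nabla_{e_i}e_j)^Q,\qquad C_iv=(\nabla_ve_i)^Q\quad(v\in Q),\qquad
D\eta=a\otimes\eta_2+b\otimes\eta_3,
$$
where $\eta_2=e^{13}+e^{24}$, $\eta_3=e^{14}-e^{23}$, and $a,b$ are local 1-forms.
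Since $P$ is integrable, $B_{ij}=B_{ji}$. With $|B|^2=\sum|B_{ij}|^2$ and
$|C|^2=\sum|C_i|^2$, we have
\begin{equation}\label{norm}
|\nabla\eta|^2=2|a|^2+2|b|^2+|B|^2+|C|^2.
\end{equation}
Let $J$ be the complex structure on $Q$ with $\eta=g(J\cdot,\cdot)$. Write
$C_i=C_i'+C_i''$, where $C_i'$ commutes and $C_i''$ anticommutes with $J$. Symmetric
and skew-symmetric parts are indicated by subscripts. Finally, write
$$
\nabla\log t=w+u,\qquad w\in P,\quad u\in Q.
$$

\begin{lemma}\label{first}
The following statements hold on $U$.
\begin{enumerate}
\item $\tr C_i=-2g(w,e_i)$ and $|C'_\sym|^2=t^{-2}|A|^2+|w|^2$. If $D\eta=0$, then
$C''_\sk=0$.
\item $|u|\le|a|+|b|$.
\item $\sum B_{ii}=0$ and $|u|^2\le\frac25|B|^2$.
\item Let $\rho=\langle\mathcal R\eta,\eta\rangle$, where the curvature operator
$\mathcal R$ is normalized to be the identity on the unit sphere. Then
$$
2t^{-1}\Delta t=|\nabla\eta|^2-2t^{-2}|A|^2-2\rho.
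$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\mathcal L_{e_i}\tau=i_{e_i}d\tau=\sum_jA_{ij}\omega_j$. On $Q$ this
reads
$$
e_i(t)\,\eta+t\,D_{e_i}\eta+t\,g\big((JC_i+C_i^{T}J)\cdot,\cdot\big)
=\sum_jA_{ij}\omega_j.
$$
The forms $\eta,\omega_j$ are $J$-invariant, while $\eta_2,\eta_3$ are anti-invariant.
So the equation splits as
$$
2t\,g(JC'_{i,\sym}\cdot,\cdot)=\sum_jA_{ij}\omega_j-e_i(t)\,\eta,\qquad
2g(JC''_{i,\sk}\cdot,\cdot)=-D_{e_i}\eta.
$$
The $\eta$-component of the first equation gives the trace of $C_i$. Its squared norm
is $2t^2|C'_{i,\sym}|^2=2\sum_jA_{ij}^2+2e_i(t)^2$.

(2) As $d\tau$ vanishes on $Q$, so does $u^\flat\W\eta+a\W\eta_2+b\W\eta_3$. Wedging
with any of $\eta,\eta_2,\eta_3$ is an isometry $Q^*\to\Lambda^3Q^*$.

(3) The $Q$-components of the last two equations in \eqref{stress} are
$$
\sum B_{ii}=0,\qquad\sum A_{ij}B_{ij}=t^2u.
$$
Choose the frame so that $A$ is diagonal at the given point. Then $u$ is a convex
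combination of the $B_{ii}$, so that, say, $|u|\le|B_{55}|$. Differentiate
$*\f(e_5,e_6,e_7,\cdot)=0$ along $e_5$. Since $\nabla_{e_5}{*\f}=0$, equation
\eqref{split} gives $\sum_j\omega_j(B_{5j},\cdot)=0$. Hence
$|B_{55}|\le|B_{56}|+|B_{57}|$, and
$$
|B|^2\ge|B_{55}|^2+\big(|B_{66}|^2+|B_{77}|^2\big)
+2\big(|B_{56}|^2+|B_{57}|^2\big)\ge\big(1+\tfrac12+1\big)|B_{55}|^2.
$$

(4) By \eqref{wedge} and \eqref{d4},
$\langle d^*d\tau,\tau\rangle=|d\tau|^2=2|A|^2$. As $d^*\tau=0$ and $\Ric$ vanishes on
$Q$, the Weitzenb\"ock formula becomes
$\Delta(t^2)=|\nabla\tau|^2-2|A|^2-2t^2\rho$. It remains to use
$|\nabla\tau|^2=2|\nabla t|^2+t^2|\nabla\eta|^2$.
\end{proof}

\begin{lemma}\label{L2}
The integral $\int_U|\nabla\eta|^2\,dV$ is finite.
\end{lemma}
\begin{proof}
We use Walczak's formula \cite{Walczak}. For complementary orthogonal distributions
with second fundamental forms $h_l$, mean curvature vectors $H_l=\tr h_l$ and
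integrability tensors $T_l$, it states that
$$
\dv(H_1+H_2)=K+\sum_{l=1,2}\left(|h_l|^2-|H_l|^2-|T_l|^2\right),
$$
where $K$ is the sum of the mixed sectional curvatures. In our case $P$ is integrable
and minimal, and the mean curvature vector of $Q$ is $2w$. Writing $O(1)$ for a bounded
function on $U$, we get
$$
2\dv w=|B|^2+|C_\sym|^2-|C_\sk|^2-4|w|^2+O(1).
$$
Since $|A|\le t^2$, Lemma \ref{first}(4) gives
$$
2\dv(w+u)=|\nabla\eta|^2-2|w|^2-2|u|^2+O(1).
$$
Subtract half of the first equation from the second and use \eqref{norm}:
$$
\dv(w+2u)=2|a|^2+2|b|^2+\tfrac12|B|^2+\tfrac12|C_\sym|^2+\tfrac32|C_\sk|^2
-2|u|^2+O(1).
$$
By Lemma \ref{first}(2) and (3),
$$
2|u|^2=\tfrac78|u|^2+\tfrac98|u|^2\le\tfrac74\big(|a|^2+|b|^2\big)+\tfrac9{20}|B|^2.
$$
Therefore $\dv(w+2u)\ge\frac1{20}|\nabla\eta|^2-c$ for some constant $c>0$.

Let $\chi_\varepsilon$ be a smooth non-decreasing function, equal to $0$ on
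$[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Then
$$
\int_U\chi_\varepsilon(t)\dv(w+2u)\,dV
=-\int_U t\chi_\varepsilon'(t)\left(|w|^2+2|u|^2\right)dV\le0.
$$
So $\int_U\chi_\varepsilon(t)|\nabla\eta|^2dV\le20c\,{\rm Vol}(M)$, and we let
$\varepsilon\to0$.
\end{proof}

We can now prove the key step.

\begin{prop}\label{key}
The function $t$ is a positive constant, $B=0$, $D\eta=0$, and $Q$ is integrable.
\end{prop}
\begin{proof}
Let $\theta_{pq}=g(\nabla e_p,e_q)$, so that
$d\theta_{pq}=\sum_l\theta_{pl}\W\theta_{lq}+\Omega_{pq}$, with
$\Omega_{pq}=g(R(\cdot,\cdot)e_p,e_q)$. Up to a factor $i$, the form
$\theta_{12}-\theta_{34}$ is a connection form for the line bundle
$\Lambda^2_\C(Q,J)$. Hence $\gamma=d(\theta_{12}-\theta_{34})$ is a globally defined
closed 2-form on $U$. We have $a=\theta_{23}-\theta_{14}$ and
$b=\theta_{13}+\theta_{24}$, so the structure equations give
\begin{equation}\label{gamma}
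\gamma=\Omega_{12}-\Omega_{34}+a\W b
-\sum_i\left(\theta_{i1}\W\theta_{i2}-\theta_{i3}\W\theta_{i4}\right).
\end{equation}
The $i$-th term of the sum restricts on $Q$ to $\eta(C_i\cdot,C_i\cdot)$. Its inner
product with $\eta$ is
$\frac12\langle JC_i,C_iJ\rangle=\frac12(|C_i'|^2-|C_i''|^2)$. Thus
$$
\langle\gamma,\eta\rangle=-\rho+\langle a\W b,\eta\rangle
-\tfrac12|C'|^2+\tfrac12|C''|^2.
$$
We eliminate $\rho$ by Lemma \ref{first}(4) and \eqref{norm}. The terms in $C''$
cancel, and by Lemma \ref{first}(1) so do the terms in $A$. We obtain
\begin{equation}\label{identity}
\langle\gamma,\tau\rangle=\Delta t-t\,\mathcal E,
\end{equation}
where
$$
\mathcal E=|a|^2+|b|^2-\langle a\W b,\eta\rangle+\tfrac12|B|^2+|C'_\sk|^2+|w|^2.
$$
Since $|\langle a\W b,\eta\rangle|\le|a||b|$, this is a positive definite quadratic
form in $a,b,B,C'_\sk,w$.

By \eqref{gamma}, \eqref{norm} and Lemma \ref{L2}, the form $\gamma$ is integrable on
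$M$. Regarded as a current, it is therefore a flat 5-chain, and its boundary is a flat
4-chain supported in $Z$. A flat 4-chain whose support has zero 4-dimensional
Hausdorff measure vanishes; see \cite[4.1.18, 4.1.20]{Federer} for these facts. By
Lemma \ref{zeros}, $\gamma$ is closed as a current on all of $M$. Hence, by
\eqref{tors},
$$
\int_U\langle\gamma,\tau\rangle\,dV=-\int_M\gamma\W d{*\f}=0.
$$
Multiply \eqref{identity} by $\chi_\varepsilon(t)$ and integrate. Since
$\int\chi_\varepsilon(t)\Delta t=-\int\chi_\varepsilon'(t)|\nabla t|^2\le0$, letting
$\varepsilon\to0$ gives $\int_Ut\,\mathcal E\,dV\le0$.

So $a$, $b$, $B$, $C'_\sk$ and $w$ vanish on $U$. By Lemma \ref{first}(1) and (2), also
$C''_\sk=0$ and $u=0$. Thus $t$ is locally constant on $U$, which implies $U=M$. The
$C_i$ are symmetric, so $Q$ is integrable.
\end{proof}

\begin{prop}\label{case4}
The universal cover of $(M,\f)$ is isomorphic to $(Y\times\R^4,\f_h)$ for an admissible
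immersion $h$.
\end{prop}
\begin{proof}
Take local product coordinates $(x,y)$, with $x$ varying along $P$ and $y$ along $Q$.
Since $B=0$, the metric on $P$ is independent of $y$, and we may choose $e_5,e_6,e_7$
independent of $y$. The form $\mu=e^{1234}$ is closed by \eqref{wedge}, so it is
independent of $x$. By \eqref{split}, the equation $d\f=0$ has two parts. First, the
$\omega_i$ are closed on the leaves of $Q$. Second, for fixed $y$, the 1-form
$\sum e^i\otimes\omega_i$ with values in $\Lambda^2T_y^*$ is closed.

By the first part, the leaves of $Q$ are hyperk\"ahler and the $\omega_i$ are parallel
on them \cite[Lemma 6.8]{Hitchin}. Their curvature operator is thus a traceless
symmetric endomorphism of the anti-self-dual forms. As $\eta$ is parallel, its image
lies in $\R\eta$. So the leaves are flat.

By the second part, $\sum e^i\otimes\omega_i$ is the differential of an isometric
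spacelike immersion, for each fixed $y$. The Gauss formula gives
$$
\mathcal L_{e_i}\omega_j=\sum_k\Gamma_{ij}^k(x)\,\omega_k+N_{ij},
$$
where the $\Gamma_{ij}^k$ are the Levi-Civita coefficients of the metric on $P$ and the
$N_{ij}$ are anti-self-dual. The $N_{ij}$ are closed on the leaves of $Q$. They are the
components of a tensor on the compact manifold $M$, so they are bounded. On the
universal cover $\R^4$ of a leaf, the frame $e_i$ extends globally, and the $N_{ij}$
have bounded harmonic coefficients. Hence they are parallel. It follows that
$\mathcal L_{e_i}g$, restricted to $Q$, is parallel along the leaves of $Q$. So the flat
connection of these leaves is independent of $x$.

We can therefore choose $y$ to be affine on all nearby leaves, with $\mu=dy^{1234}$.
Then the coefficients of the $\omega_i$ depend only on $x$. Such coordinates $y$ are
unique up to an affine transformation, so they extend to a map
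$y:\widetilde M\to\R^4$ on the universal cover. The fields $\partial/\partial y^p$ are
commuting Killing fields on the complete manifold $\widetilde M$. They generate an
action of $\R^4$ for which $y$ is equivariant. Thus $\widetilde M=Y\times\R^4$, where
$Y=y^{-1}(0)$ is complete and simply connected.

Now $\sum e^i\otimes\omega_i=dh$ for a spacelike immersion $h:Y\to\R^{3,3}$, and
$\f=\f_h$. By Proposition \ref{model4} we have $H=\tau\ne0$, and \eqref{d4} says that
$dH=dh\circ A|_P$. So $h$ is admissible.
\end{proof}

\section{Characterization of the compact case}
We can now state the classification.

\begin{teo}\label{main}
Let $M$ be a compact connected 7-manifold with a calibrated $G_2$-structure $\f$. Then
$\Ric\le0$ if and only if one of the following mutually exclusive conditions holds:
\begin{enumerate}
\item $\f$ is torsion-free;
\item the universal cover of $(M,\f)$ is isomorphic to $(S_{\mathbf t},\f_{\mathbf t})$,
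with $t_1+t_2+t_3=0$ and $t_1t_2t_3\ne0$;
\item the universal cover of $(M,\f)$ is isomorphic to $(Y\times\R^4,\f_h)$, for an
admissible immersion $h:Y\to\R^{3,3}$.
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, the universal cover is diffeomorphic to $\R^7$ and the
scalar curvature is a negative constant.
\end{teo}
\begin{proof}
Suppose that $\Ric\le0$ and $\tau\not\equiv0$. If $\tau^3\not\equiv0$, Proposition
\ref{case6} gives (2). Otherwise Proposition \ref{case4} gives (3). In both cases
$|\tau|$ was shown to be constant. The converse and the diffeomorphism type follow from
Propositions \ref{model6} and \ref{model4}. The rank of $\tau$ is $0$, $6$ and $4$ in
the three cases respectively.
\end{proof}

\begin{cor}
Let $(M,\f)$ be a compact calibrated $G_2$-manifold with $\Ric\le0$.
\begin{enumerate}
\item If $M$ is not aspherical, then $\f$ is torsion-free. If $\pi_1(M)$ is finite, the
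holonomy group is $G_2$.
\item The form $\f$ is not exact.
\item If the sectional curvature is non-positive, then $g$ is flat.
\end{enumerate}
\end{cor}
\begin{proof}
(1) This follows from the theorem, since a compact torsion-free $G_2$-manifold with
finite fundamental group has holonomy $G_2$ \cite[Proposition 10.2.2]{Joyce}.

(2) In the three cases of the theorem, take the 4-form $*\f$, $\psi_-\W\nu^\flat$ and
$\tau\W\tau$ respectively. It is closed, and its wedge product with $\f$ has no zeros.

(3) In cases (2) and (3) of the theorem, the leaves of $\nu^\perp$, respectively of $Q$,
are flat and minimal. They are not totally geodesic, by $\nabla\nu=\frac12T$,
respectively by Lemma \ref{first}(1). By the Gauss equation, some plane tangent to them
has positive curvature in $M$. So $\f$ is torsion-free, and a Ricci-flat metric of
non-positive sectional curvature is flat.
\end{proof}

\begin{remark}
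The theorem has no local version. Ball \cite{Ball} constructs local ERP structures with
$\tau^3=0$, hence with $\Ric\le0$, that are not of semi-flat type.
\end{remark}

\begin{remark}
We have not determined which admissible immersions give compact quotients. Also, the
corollary shows that a calibrated $G_2$-structure on $S^7$ would have positive Ricci
curvature in some direction, but it does not decide whether such a structure exists.
\end{remark}

\end{document}
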